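\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}

\title{Who can be the infector? The attainable infector fractions in multi-type epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a large outbreak of a multi-type stochastic epidemic, the mean numbers of contacts determine how many individuals of each type are infected, but not who infects them. We determine how much freedom is left. For any number of types, the possible limiting distributions of the infector of a type $j$ case form the relative interior of an explicit polytope, given by a submodular function. For two types we find the exact range of the whole matrix of infector fractions, which is an open polygon with at most five sides. For three types this range need not be convex. These results rest on a law of large numbers that needs only first moments and gives a deterministic formula for the limit. They strengthen both main theorems of Britton, Leung and Trapman, and supply the off-diagonal bounds left open by those authors.
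\end{abstract}

\noindent 2020 Math.\ Subj.\ Classification: Primary 92D30, 60K35; Secondary 45G15, 52B40.

\section{Introduction}

The final size of an epidemic in a population with $K$ types of individuals does not depend on when infectious contacts are made. The transmission tree does, because an individual who is contacted several times is infected by the first contact only. Let $\rho_{ij}$ be the limiting fraction of the type $j$ cases in a large outbreak whose infector has type $i$. Suppose that the type frequencies and the mean numbers of contacts are known and that the timing of the contacts is not. Which values can the $\rho_{ij}$ take?

The closest earlier work is that of Britton, Leung and Trapman \cite{BLT}. Their Theorem 2.7 expresses $\rho_{ij}$ through the martingale limits of a backward branching process. Their Theorem 2.8 gives the extreme values for two types when the timing of a contact does not depend on the type of its recipient, a model that is applied to asymptomatic transmission in \cite{LTB}. They also argue that a single $\rho_{ij}$ is maximised by making certain contacts much faster than the rest. They evaluate this maximum for $\rho_{11}$ and $\rho_{22}$, and suggest that an explicit value for $\rho_{12}$ or $\rho_{21}$ may be out of reach. A related problem, in which the mean numbers of contacts are only partly known and the final size is to be bounded, is treated in \cite{BBB}.

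Our main result, Theorem~\ref{thm:column}, gives a necessary and sufficient condition for a vector to occur as $(\rho_{1j},\dots,\rho_{Kj})$, for every $K$. In particular it gives the sharp bounds for every $\rho_{ij}$ and for the combined fraction due to any group of types. For $K=2$, Theorem~\ref{thm:two} characterises the matrices $(\rho_{ij})$ that can occur. We allow several routes of transmission between two types, so the results also apply to attribution by phase of infection or by kind of contact.

The starting point is Theorem~\ref{thm:lln}, which expresses $\rho_{ij}$ as an integral along the solution of the Kermack--McKendrick renewal equation. This is the expression that a deterministic model suggests (compare \cite[Section 3.1]{LTB}). For one type the equation was analysed by Diekmann \cite{D}. Barbour and Reinert \cite{BR} proved that epidemics with one initial case, including multi-type ones, follow its solution, under second moment and density conditions. Duchamps, Foutel-Rodier and Schertzer \cite{DFS} need only a first moment and also describe chains of infection, but they have one type, a contact intensity with a density, and a positive initial fraction of infectives. None of these results covers the whole class of models considered here, so we give a direct proof.

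Three further ideas are borrowed. Separating time scales to reach extreme values comes from \cite{BLT}. We implement it by raising contact times to a high power, as in first passage percolation with strong disorder \cite{EGHN}. Finally, our polytope is analogous to the one found by Goemans \cite{G} for scheduling jobs with release dates.

Section~\ref{sec:model} contains the model and the results. The deterministic tools are developed in Section~\ref{sec:tools} and the theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:disc} discusses what remains open.

\section{Model, notation and main results}\label{sec:model}

\subsection{Model and notation}

We write $[K]=\{1,\dots,K\}$, $|x|=\sum_i|x_i|$ and $\ell(u)=-\log(1-u)$. Inequalities between vectors hold coordinatewise, and a vector is \emph{positive} if all its coordinates are strictly positive.

The population has $n$ individuals, and the set $V_i$ of those of type $i\in[K]$ has size $n_i$. There is a finite set $E$ of \emph{routes}. Each route leads from a type $i$ to a type $j$, written $e:i\to j$, and $E_j$ is the set of routes that end in $j$. In a formula about a route $e$, the letters $i$ and $j$ denote its two ends. If $r$ is indexed by routes, then $r_A=\sum_{e\in A}r_e$.

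An individual $v\in V_i$ has a point process $\xi_v^e$ on $(0,\infty)$ for each route $e$ that starts in $i$, and $\xi_v^e(a)$ is the number of its points that are at most $a$. The processes of one individual may be dependent. Different individuals are independent. The points of $v$ on the routes in $E_j$ are labelled by a uniform sample without replacement from $V_j$, and any points after the first $n_j$ are discarded. If $v$ is infected at time $\sigma_v$, a point $a$ with label $w$ is a contact with $w$ at time $\sigma_v+a$. It infects $w$ if $w$ is still susceptible. Simultaneous contacts are handled in a fixed order. We put $\sigma_v=0$ for the initial infectives and $\sigma_v=\infty$ for those who escape infection.

\begin{assumption}\label{as:pop}
For all $i$, $n_i/n\to p_i>0$. The set of initial infectives is non-empty, has size $o_p(n)$, and is independent of the point processes and labels.
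\end{assumption}

\begin{assumption}\label{as:mean}
The joint law of the processes of an individual depends only on its type, and not on $n$. Moreover $\mathbb E[\xi_v^e(a)]=m_eF_e(a)$, where $0<m_e<\infty$ and $F_e$ is a continuous distribution function with $F_e(0)=0$.
\end{assumption}

\begin{assumption}\label{as:irr}
The matrix $M$ with entries $m_{ij}=\sum_{e:i\to j}m_e$ is irreducible and has spectral radius $R_0>1$.
\end{assumption}

These assumptions are in force throughout, and the $p_i$ and $m_e$ are fixed. We call a family $F=(F_e)$ as in Assumption~\ref{as:mean} a \emph{timing}. Every timing belongs to some model, for instance one with independent Poisson processes.

\begin{remark}
The model of \cite{BLT} has one route for each pair with $m_{ij}>0$, and we then denote that route by $ij$. We do not need the rate of convergence in their Assumption 2.1, or their Assumption 2.3 that nobody makes more than $n^\kappa$ contacts for some $\kappa<1$, or a bounded number of initial infectives. The presymptomatic model proposed in \cite[Section 5]{BLT} has one type and two routes.
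\end{remark}

Put $b_e=p_im_e/p_j$. For $\theta\in[0,1]^E$ define $\Phi_\theta:[0,1]^K\to[0,1]^K$ by
\[
\Phi_\theta(x)_j=1-\exp\Big(-\sum_{e\in E_j}\theta_eb_ex_i\Big),
\]
and let $z(\theta)$ be its largest fixed point. This is the vector of final sizes when a fraction $\theta_e$ of the contacts on route $e$ is kept. \emph{Removing} some routes means taking $\theta_e=0$ for them and $\theta_e=1$ for the others. When all $\theta_e=1$ we write $\Phi$ and $z$. We have $0<z_j<1$ for all $j$ (Lemma~\ref{lem:fix}). A \emph{large outbreak} is the event that at least $\delta n$ individuals are infected, for any fixed $\delta\in(0,\sum_ip_iz_i)$.

\subsection{Main results}

An \emph{epidemic curve} for the timing $F$ is a non-decreasing function $x:\R\to[0,1]^K$, not identically zero, such that $x(-\infty)=0$ and
\begin{equation}\label{eq:curve}
x_j(t)=1-\ee^{-y_{E_j}(t)},\qquad
y_e(t)=b_e(F_e*x_i)(t)=b_e\int_0^\infty x_i(t-a)\,F_e(da).
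\end{equation}
Let $I_j$ be the final number of type $j$ cases, and $I_e$ the number infected along route $e$.

\begin{theorem}\label{thm:lln}
Every timing has an epidemic curve, which is unique up to translation. Conditionally on a large outbreak, $I_j/n_j\to z_j$ and
\begin{equation}\label{eq:rho}
\frac{I_e}{I_j}\to\rho_e(F):=\frac1{z_j}\int_{\R}(1-x_j(t))\,dy_e(t)
\end{equation}
in probability, for all $j\in[K]$ and $e\in E_j$.
\end{theorem}

We now describe the range of $\rho$. Fix a type $j$. For $u\in[0,1]$ let $g(u)$ be the largest solution $x\in[0,1]^K$ of
\begin{equation}\label{eq:g}
x_j=u,\qquad x_k=\Phi(x)_k\quad(k\ne j).
\end{equation}
For $e\in E_j$ put $h_e(u)=b_eg_i(u)$. For $A\subseteq E_j$ let $u_A$ be the final size of type $j$ when the routes in $E_j\setminus A$ are removed, and define
\begin{equation}\label{eq:f}
f_j(A)=\frac1{z_j}\Big(u_A+\int_{u_A}^{z_j}(1-u)\,dh_A(u)\Big).
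\end{equation}
This number depends only on the $b_e$.

\begin{theorem}\label{thm:column}
Let $j\in[K]$ and $r\in\R^{E_j}$. There is a timing $F$ with $\rho_e(F)=r_e$ for all $e\in E_j$ if and only if
\begin{equation}\label{eq:poly}
r_{E_j}=1\qquad\text{and}\qquad r_A<f_j(A)\quad\text{for all }\emptyset\ne A\subsetneq E_j.
\end{equation}
The function $f_j$ is submodular. For $\emptyset\ne A\subsetneq E_j$, the values of $\rho_A(F)$ fill exactly the open interval $\big(1-f_j(E_j\setminus A),\,f_j(A)\big)$.
\end{theorem}

In the model of \cite{BLT} the supremum of $\rho_{ij}$ is therefore $\rho_{ij}^+=f_j(\{ij\})$. On the diagonal we have $h_{jj}(u)=b_{jj}u$, so for every $K$
\begin{equation}\label{eq:diag}
\rho_{jj}^+=\frac1{z_j}\Big(\zeta_j+b_{jj}(z_j-\zeta_j)\Big(1-\frac{z_j+\zeta_j}2\Big)\Big),
\end{equation}
where $\zeta_j$ is the largest root of $\ell(u)=b_{jj}u$. For $K=2$ this is the bound derived in \cite[Section 4.3]{BLT}. (The statement of their Theorem 2.8 omits a leading ``$1-$'' that is present in the derivation.)

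Now let $K=2$, with the four routes $11$, $12$, $21$, $22$, and let $\{i,j\}=\{1,2\}$. By \eqref{eq:g}, $s=g_i(u)$ satisfies $u=(\ell(s)-b_{ii}s)/b_{ji}$. Substituting this in \eqref{eq:f}, with the limits given by Lemma~\ref{lem:g}, we obtain the off-diagonal bound
\begin{equation}\label{eq:off}
\rho_{ij}^+=\frac1{z_j}\Big(\bar z_j+b_{ij}\int_{\bar z_i}^{z_i}\Big(1-\frac{\ell(s)-b_{ii}s}{b_{ji}}\Big)\,ds\Big),
\end{equation}
where $\bar z$ is the final size vector with route $jj$ removed. The integral is elementary, since $\ell$ has the primitive $H(u)=u-(1-u)\ell(u)$.

The two columns cannot be chosen independently, but one more inequality accounts for all the dependence. Let $c$ be the final size vector with both $11$ and $22$ removed, and put
\[
\gamma=\frac{c_1}{b_{21}}+\frac{c_2}{b_{12}}+(1-c_1)(1-c_2)-(1-z_1)(1-z_2).
\]

\begin{theorem}\label{thm:two}
In the two-type model with four routes, there is a timing with $(\rho_{21},\rho_{12})=(r_1,r_2)$ if and only if
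\begin{equation}\label{eq:pent}
1-\rho_{11}^+<r_1<\rho_{21}^+,\qquad 1-\rho_{22}^+<r_2<\rho_{12}^+,\qquad
\frac{z_1r_1}{b_{21}}+\frac{z_2r_2}{b_{12}}<\gamma .
\end{equation}
\end{theorem}

For example, let $p_1=p_2=1/2$ and all $m_{ij}=1$. To three decimals, \eqref{eq:pent} says that $\rho_{21}$ and $\rho_{12}$ lie between $0.398$ and $0.676$ and have sum less than $1.203$. In the subclass covered by \cite[Theorem 2.8]{BLT}, their sum is $1$ and neither exceeds $0.602$.

No description by linear inequalities is possible for the whole matrix in general.

\begin{proposition}\label{prop:three}
There is a three-type model, with at most one route for each ordered pair of types, for which the closure of the range of $\rho$ is not convex.
\end{proposition}

\section{Final sizes, epidemic curves and schedules}\label{sec:tools}

We use the following consequence of integration by parts several times. If bounded monotone functions $\varphi_n,\psi_n$ converge uniformly to continuous limits $\varphi,\psi$, then $\int\varphi_n\,d\psi_n\to\int\varphi\,d\psi$.

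\subsection{The final size equations}

Call $x$ a \emph{subsolution} for $\theta$ if $x\le\Phi_\theta(x)$, and a \emph{supersolution} if $x\ge\Phi_\theta(x)$. Since $\Phi_\theta$ is monotone, Tarski's fixed point theorem shows that $z(\theta)$ exists and dominates every subsolution. In particular $z(\theta)$ is non-decreasing in $\theta$. The next lemma collects standard facts.

\begin{lemma}\label{lem:fix}
\begin{itemize}
\item[(a)] Every positive supersolution dominates $z(\theta)$. If $\theta$ is positive, then every non-zero supersolution is positive.
\item[(b)] The map $\theta\mapsto z(\theta)$ is continuous on $[0,1]^E$.
\item[(c)] The vector $z$ is positive, and $0$ and $z$ are the only fixed points of $\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<\kappa<1$ and $z_j(\theta)>0$ we have
\begin{equation}\label{eq:sub}
\Phi_\theta(\kappa z(\theta))_j=1-(1-z_j(\theta))^\kappa>\kappa z_j(\theta).
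\end{equation}
Let $x$ be a positive supersolution, and take the largest $\kappa\le1$ with $\kappa z(\theta)\le x$. If $\kappa<1$, then $x\ge\Phi_\theta(\kappa z(\theta))$ and \eqref{eq:sub} contradict maximality. The second claim of (a) follows from irreducibility.

If $\theta^n\to\theta$, the limit points of $z(\theta^n)$ are fixed by $\Phi_\theta$, so they are at most $z(\theta)$. By \eqref{eq:sub}, for each $\kappa<1$ the vector $\kappa z(\theta)$ is a subsolution for $\theta^n$ when $n$ is large. This proves (b).

The derivative of $\Phi$ at $0$ is similar to the transpose of $M$. As $R_0>1$, small multiples of its Perron vector are subsolutions. So $z$ is positive, and the rest of (c) follows from (a).
\end{proof}

\begin{lemma}\label{lem:g}
Fix $j$. On $[0,z_j]$ the function $g$ is continuous, non-decreasing and concave, and $g(u)$ is positive for $u>0$. Every subsolution $x$, for any $\theta$, satisfies $x\le g(x_j)$. The vector $g(u_A)$ is the final size vector with $E_j\setminus A$ removed, and in particular $g(z_j)=z$. For $u\in[0,z_j]$ we have $\ell(u)\le h_A(u)$ if and only if $u\le u_A$. Finally,
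\begin{equation}\label{eq:f2}
\begin{aligned}
z_jf_j(A)&=\int_0^{z_j}(1-u)\,d\min\{\ell(u),h_A(u)\}\\
&=(1-z_j)h_A(z_j)+\int_0^{z_j}\min\{\ell(u),h_A(u)\}\,du .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal C=\{x\in[0,1]^K:x_k\le\Phi(x)_k\text{ for }k\ne j\}$ is closed and convex and contains all subsolutions. By Tarski's theorem $g(u)$ is the greatest element of $\mathcal C$ with $j$th coordinate $u$, and it is non-decreasing in $u$. Convexity of $\mathcal C$ makes $g$ concave, and hence continuous on $(0,1)$. Closedness gives continuity at $0$. Positivity follows from irreducibility.

Let $\theta$ remove $E_j\setminus A$. Then $g(u)$ is a subsolution for $\theta$ exactly when $\ell(u)\le h_A(u)$, and in that case $g(u)\le z(\theta)$, so $u\le u_A$. Conversely, $z(\theta)\le g(u_A)$ gives $\ell(u_A)\le h_A(u_A)$. Thus $g(u_A)=z(\theta)$, and the concave function $h_A-\ell$ is non-negative on $[0,u_A]$. The first line of \eqref{eq:f2} now follows from $(1-u)\,d\ell(u)=du$. The second follows by parts, since $h_A(z_j)\le h_{E_j}(z_j)=\ell(z_j)$.
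\end{proof}

\subsection{The epidemic curve}

An epidemic curve is continuous because the $F_e$ are continuous. It satisfies $x(\infty)=z$ by Lemma~\ref{lem:fix}(c). The following lemma is a multi-type version of the result of \cite{D}.

\begin{lemma}\label{lem:curve}
Every timing has an epidemic curve, unique up to translation. There are $\alpha>0$ and a positive vector $\nu$ such that, after translation, $\ee^{-\alpha t}x(t)\to\nu$ as $t\to-\infty$. Consequently, for every route,
\begin{equation}\label{eq:strict}
0<y_e(t)<b_ex_i(t)\qquad\text{for all sufficiently negative }t.
\end{equation}
\end{lemma}

\begin{proof}
Let $B(\lambda)_{ji}=\sum_{e:i\to j}b_e\int\ee^{-\lambda a}F_e(da)$. On $[0,\infty)$ the spectral radius of $B(\lambda)$ decreases strictly and continuously from $R_0$ towards $0$. It equals $1$ at some $\alpha>0$. Choose positive vectors with $B(\alpha)\nu=\nu$ and $\omega^TB(\alpha)=\omega^T$.

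\emph{Existence.} Iterate the map defined by \eqref{eq:curve}, starting from $\nu\ee^{\alpha t}$. The iterates form a decreasing sequence of non-negative, non-decreasing functions, and their limit solves \eqref{eq:curve}. Let $\beta=(I-B(2\alpha))^{-1}(\nu_j^2/2)_j$. By induction and the inequality $1-\ee^{-y}\ge y-y^2/2$, every iterate is at least $\nu\ee^{\alpha t}-\beta\ee^{2\alpha t}$. So the limit is an epidemic curve.

\emph{Order of growth.} Let $x$ be any epidemic curve. Choose $\tau>0$ with $\sum_eb_eF_e(\tau)\le1/2$ and all $F_e(\tau)<1$. Splitting the integral in \eqref{eq:curve} at $\tau$ gives $|x(t)|\le\frac12|x(t)|+b_E|x(t-\tau)|$, that is,
\begin{equation}\label{eq:harnack}
|x(t)|\le2b_E|x(t-\tau)|.
\end{equation}
In particular $|x(t)|>0$ for all $t$. Define
\[
Q(t)=\sum_{e}\omega_jb_e\int_0^\infty\ee^{-\alpha a}\int_{t-a}^t\ee^{-\alpha s}x_i(s)\,ds\,F_e(da).
\]
Then $Q(t)$ lies between two positive constant multiples of $\ee^{-\alpha t}|x(t)|$. The upper bound follows from monotonicity of $x$. For the lower bound, restrict to $a>\tau$ and $s\ge t-\tau$, and use \eqref{eq:harnack} and the fact that some route starts in each type. Differentiation gives
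\[
Q'(t)=\ee^{-\alpha t}\sum_j\omega_j\big(x_j(t)-\ell(x_j(t))\big),
\]
so $-C|x(t)|\le Q'(t)/Q(t)\le0$ for a constant $C$. Since $x(-\infty)=0$, it follows that $Q(t)=\ee^{o(|t|)}$, and hence $|x(t)|=O(\ee^{\alpha t/2})$, as $t\to-\infty$. Then $Q'/Q$ is integrable at $-\infty$, so $Q(-\infty)\in(0,\infty)$. Therefore the functions $\varphi_j(t)=\ee^{-\alpha t}x_j(t)/\nu_j$ are bounded on $\R$.

\emph{The limit at $-\infty$.} The formula
\[
(P\psi)_j(t)=\sum_{e\in E_j}\frac{b_e\nu_i}{\nu_j}\int_0^\infty\ee^{-\alpha a}\psi_i(t-a)\,F_e(da)
\]
defines the transition operator of a Markov chain on $[K]\times\R$. Its first coordinate is an irreducible chain and its second tends to $-\infty$ almost surely. Let $t_k\to-\infty$. By Helly's theorem, applied to $\ee^{-\alpha t_k}x(t_k+\cdot)$, a subsequence of $\varphi(t_k+\cdot)$ converges everywhere to a bounded function $\psi$. Dominated convergence in \eqref{eq:curve} gives $\psi=P\psi$. This makes $\psi$ continuous, because $\ee^{\alpha t}\psi(t)$ is monotone and the $F_e$ have no atoms.

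Stopping the chain at its first return to type $j$ gives $\psi_j=G_j*\psi_j$ for an atomless probability distribution $G_j$. By the Choquet--Deny theorem \cite{CD}, a bounded continuous solution of such an equation has every point of the support of $G_j$ as a period. That support is uncountable, so $\psi_j$ is constant. By irreducibility the constant, say $\kappa$, is the same for all $j$. Dominated convergence gives
\[
Q(-\infty)=\kappa\sum_e\omega_jb_e\nu_i\int_0^\infty a\ee^{-\alpha a}F_e(da),
\]
so $\kappa$ is positive and does not depend on the sequence. Thus $\varphi_j(-\infty)=\kappa$, and a translation makes $\kappa=1$. It follows that $y_e(t)/(b_ex_i(t))\to\int\ee^{-\alpha a}F_e(da)\in(0,1)$, which gives \eqref{eq:strict}.

\emph{Uniqueness.} For two curves normalised in this way, $\Delta_j=|\varphi_j-\tilde\varphi_j|$ is bounded and vanishes at $-\infty$. Since $1-\ee^{-y}$ is $1$-Lipschitz, $\Delta\le P\Delta$. Hence $\Delta\le P^k\Delta\to0$.
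\end{proof}

Thus $\rho(F)$ is well defined. Since $y_{E_j}=\ell(x_j)$, we have $\rho_{E_j}(F)=1$.

\begin{lemma}\label{lem:stab}
Let $F^n$ and $F$ be timings with $F^n\to F$ uniformly. Let $X^n:\R\to[0,1]^K$ and $Y^n:\R\to[0,\infty)^E$ be non-decreasing and right-continuous, with limit $0$ at $-\infty$. Suppose that $\liminf|X^n(\infty)|>0$ and that, for all $e$ and $j$,
\begin{equation}\label{eq:approx}
\sup_t|Y_e^n-b_eF_e^n*X_i^n|\to0,\qquad\sup_t\big|X_j^n-1+\ee^{-Y^n_{E_j}}\big|\to0.
\end{equation}
Then $X^n(\infty)\to z$ and $\int\ee^{-Y^n_{E_j}}dY_e^n\to z_j\rho_e(F)$. In particular, $\rho$ is continuous for the uniform topology on timings.
\end{lemma}

\begin{proof}
We may replace $F^n$ by $F$ in \eqref{eq:approx}. The limit points of $X^n(\infty)$ are non-zero fixed points of $\Phi$, so $X^n(\infty)\to z$. The functions $F_e*X_i^n$ are uniformly equicontinuous, so the largest jump of $X^n$ tends to $0$. We can therefore translate so that $|X^n(0)|\to|z|/2$.

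By Helly's theorem every subsequence of $X^n$ has a further subsequence that converges everywhere. The limit $x$ solves \eqref{eq:curve} and has $|x(0)|=|z|/2$. The vector $x(-\infty)$ is a fixed point of $\Phi$ other than $z$, so it is $0$. By Lemma~\ref{lem:curve} there is only one such $x$, and so the whole sequence converges. The convergence is uniform, since the functions are monotone, $x$ is continuous and the values at $\pm\infty$ converge. Then $Y^n\to y$ uniformly as well, and the integrals converge.
\end{proof}

\subsection{Schedules}

Explicit solutions of \eqref{eq:curve} are rarely available. We work instead with an idealised epidemic in which the routes are opened gradually and the final size is reached at every moment.

A \emph{schedule} is a continuous non-decreasing map $\theta:[0,1]\to[0,1]^E$ with $\theta_e(0)=0$ and $\theta_e(1)=1$ for all $e$. Schedules form a convex set, to which we give the uniform metric. The \emph{curve} of a schedule and its infector fractions are
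\begin{equation}\label{eq:sched}
x(s)=z(\theta(s)),\qquad y_e(s)=\theta_e(s)b_ex_i(s),\qquad
\rho_e^*(\theta)=\frac1{z_j}\int_0^1(1-x_j)\,dy_e .
\end{equation}
Again $y_{E_j}=\ell(x_j)$. By Lemma~\ref{lem:fix}(b), the curve is continuous and $\rho^*$ is continuous in $\theta$.

The next lemma shows that timings can imitate schedules. It does so continuously in the schedule, which will let us attain given values exactly.

\begin{lemma}\label{lem:real}
Let $\Theta$ be a compact set of schedules and let $\varepsilon>0$. There are timings $F^\theta$, $\theta\in\Theta$, such that $\theta\mapsto\rho(F^\theta)$ is continuous and $|\rho(F^\theta)-\rho^*(\theta)|\le\varepsilon$ on $\Theta$.
\end{lemma}

\begin{proof}
For small $\eta>0$, replacing $\theta_e(s)$ by $(1-\eta)\theta_e(s)+\eta s$ changes $\rho^*$ by at most $\varepsilon/2$ on $\Theta$. So we may assume that $\theta(s)$ is positive for all $s>0$ and $\theta\in\Theta$. Define
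\[
F_e^{\theta,L}(a)=\theta_e(a^{1/L}),\qquad0\le a\le1.
\]
For fixed $L$, $\rho(F^{\theta,L})$ is continuous in $\theta$ by Lemma~\ref{lem:stab}. By compactness it suffices to show that $\rho(F^{\theta^L,L})\to\rho^*(\theta)$ whenever $L\to\infty$ along a sequence and $\theta^L\to\theta$ in $\Theta$.

Let $(x^L,y^L)$ solve \eqref{eq:curve} for $F^{\theta^L,L}$, with $x^L$ an epidemic curve, and let $(x,y)$ be the curve of $\theta$. Along each of these curves, an increment of $y_e$ is at most the increment of $\ell(x_j)$, and so at most $(1-z_j)^{-1}$ times the increment of $|x|$. Thus $y_e$ is a non-decreasing Lipschitz function of $|x|\in[0,|z|]$, with the same constant for all the curves. It is enough to prove pointwise convergence of these functions on $(0,|z|)$. The convergence is then uniform, and the integrals $\int\ee^{-y_{E_j}}dy_e$ converge.

Fix $\mu\in(0,|z|)$ and translate so that $|x^L(0)|=\mu$. Let $s\in(0,1)$ be the largest number with $|x(s)|=\mu$. We must show that $y^L(0)\to y(s)$. Take $s<s_1<s_2\le1$. We claim that
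\begin{equation}\label{eq:past}
x^L(-s_2^L)\to0.
\end{equation}
For $\vartheta\in[0,1]^E$ put $\Psi_\vartheta(w)=\max\{w,\Phi_\vartheta(w)\}$, coordinatewise. By \eqref{eq:curve} and monotonicity,
\[
x^L(t+s_1^L)\ge\Psi_{\theta^L(s_1)}(x^L(t))\qquad(t\in\R).
\]
Suppose that $x^L(-s_2^L)\to w\ne0$ along a subsequence. For each $k$ we have $ks_1^L\le s_2^L$ for large $L$, so the $k$th iterate satisfies $|\Psi^k_{\theta(s_1)}(w)|\le\mu$. These iterates increase to a non-zero supersolution for $\theta(s_1)$. By Lemma~\ref{lem:fix}(a) it dominates $x(s_1)$. But $|x(s_1)|>\mu$, and this contradiction proves \eqref{eq:past}.

Splitting the integral in \eqref{eq:curve} at $s_2^L$ gives
\[
y_e^L(0)\le b_e\theta_e^L(s_2)x_i^L(0)+b_ex_i^L(-s_2^L).
\]
Let $(\bar x,\bar y)$ be a limit point of $(x^L(0),y^L(0))$. Using \eqref{eq:past} and letting $s_2\downarrow s$, we get
\begin{equation}\label{eq:limit}
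\bar y_e\le\theta_e(s)b_e\bar x_i,\qquad\bar y_{E_j}=\ell(\bar x_j).
\end{equation}
So $\bar x$ is a subsolution for $\theta(s)$, and $\bar x\le x(s)$. Both vectors have norm $\mu$, so they are equal. Now \eqref{eq:limit} says that $\bar y\le y(s)$, with equal sums over each $E_j$. Hence $\bar y=y(s)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lln}}

The first assertion is Lemma~\ref{lem:curve}. Let $X_i(t)$ be the fraction of $V_i$ infected by time $t$, and put
\[
Y_e(t)=\frac1{n_j}\sum_{v\in V_i}\xi_v^e(t-\sigma_v).
\]
We show that \eqref{eq:approx} holds in probability. The estimates are uniform over all $t\in\R$, so we do not need to know when the outbreak takes off.

\emph{Step 1: the contacts.} Fix $e$ and $\eta>0$. Let $\tilde\xi_v$ equal $\xi_v^e$ if that process has at most $C$ points, all in $(0,C]$, and let it be empty otherwise. Put $G(a)=\mathbb E[\tilde\xi_v(a)]$ and choose $C$ so that $m_e-G(\infty)\le\eta$. Then $G$ is uniformly continuous and $0\le m_eF_e-G\le\eta$. By the law of large numbers over $V_i$, at most $2\eta n$ points are lost in the truncation, with probability tending to $1$. Consider
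\[
U(t)=\sum_{v\in V_i}\big(\tilde\xi_v(t-\sigma_v)-G(t-\sigma_v)\big).
\]
Choose $\tau>0$ with $G(a+\tau)-G(a)\le\eta$ for all $a$. By monotonicity, $\sup_{\R}|U|\le\sup_{\tau\mathbb Z}|U|+\eta n$.

List the infected individuals $v_1,v_2,\dots$ in order of infection, and reveal their processes and labels in that order. Contact ages are positive, so $v_k$ and $\sigma_{v_k}$ are determined by the initial infectives and the data of $v_1,\dots,v_{k-1}$. Given this information, the processes of $v_k$ have their original law.

Write $U(t)=U'(t)+U''(t)$, where $U'$ sums over $\sigma_v<t-C$ and $U''$ over $\sigma_v\in[t-C,t]$. Each $U'(t)$ is a partial sum of the single martingale with increments $(\tilde\xi_{v_k}(\infty)-G(\infty))\mathbf 1(v_k\in V_i)$. Doob's inequality gives $\sup_t|U'(t)|=O_p(\sqrt n)$.

For fixed $t$, $U''(t)$ is a sum of at most $n$ martingale differences bounded by $C$. It vanishes outside the event $\mathcal A_t$ that someone is infected during $[t-C,t]$. That event is known to occur before the data of the first such individual are revealed. Azuma's inequality, applied conditionally from that moment, gives
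\[
\PP(|U''(t)|>\eta n)\le2\,\PP(\mathcal A_t)\,\ee^{-\eta^2n/(2C^2)}.
\]
Since $\sum_{t\in\tau\mathbb Z}\mathbf 1(\mathcal A_t)\le n(C/\tau+1)$, the sum of these bounds over $\tau\mathbb Z$ tends to $0$. Finally $\sum_{v\in V_i}F_e(t-\sigma_v)=n_i(F_e*X_i)(t)$ and $n_im_e/n_j\to b_e$. As $\eta$ was arbitrary,
\begin{equation}\label{eq:s1}
\sup_t|Y_e-b_eF_e*X_i|=o_p(1).
\end{equation}
In particular the largest jump of $Y_e$ is $o_p(1)$.

\emph{Step 2: the infections.} Let $D_v$ be the total number of points of $v$. The means are finite, so $\sum_vD_v=O_p(n)$ and $\max_vD_v=o_p(n)$. With probability tending to $1$, no point is discarded. This time, reveal all point processes at the start, and reveal each label when its contact takes place. Number the contacts aimed at type $j$ chronologically, and let $S_k$ be the number of susceptibles in $V_j$ after the $k$th of them.

Suppose that the maker of contact $k$ has made $d$ earlier contacts with type $j$. None of their recipients is susceptible, so contact $k$ infects with conditional probability $S_{k-1}/(n_j-d)$. This differs from $S_{k-1}/n_j$ by at most $d/n_j\le\max_vD_v/n_j$. For predictable weights $w_k\in\{0,1\}$, Doob's inequality therefore gives
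\begin{equation}\label{eq:doob}
\max_m\Big|\sum_{k\le m}w_k\Big(S_{k-1}-S_k-\frac{S_{k-1}}{n_j}\Big)\Big|=o_p(n).
\end{equation}
Take $w_k=1$. Since $S_0/n_j\to1$ in probability, the discrete Gronwall inequality gives $\max_k|S_k/n_j-\ee^{-k/n_j}|=o_p(1)$. Hence
\begin{equation}\label{eq:s2}
\sup_t\big|X_j-1+\ee^{-Y_{E_j}}\big|=o_p(1).
\end{equation}
Next let $w_k$ indicate that contact $k$ uses route $e$. Then \eqref{eq:doob} gives
\begin{equation}\label{eq:s3}
\frac{I_e}{n_j}=\frac1{n_j}\sum_kw_k\ee^{-k/n_j}+o_p(1)=\int\ee^{-Y_{E_j}}dY_e+o_p(1).
\end{equation}
Simultaneous contacts do not affect the last equality, because the jumps of $Y_{E_j}$ are uniformly $o_p(1)$.

\emph{Step 3: conclusion.} If at least $\delta n$ individuals are infected, then $|X(\infty)|\ge\delta$. By Lemma~\ref{lem:stab} and \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}, for all $\delta,\varepsilon>0$,
\begin{equation}\label{eq:final}
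\PP\Big(\sum_kI_k\ge\delta n\ \text{ and }\ \Big|\frac{I_j}{n_j}-z_j\Big|+\Big|\frac{I_e}{n_j}-z_j\rho_e(F)\Big|>\varepsilon\Big)\to0.
\end{equation}
It remains to recall why a large outbreak has probability bounded away from $0$. Explore the infected set generation by generation, keeping at most $C$ contacts of each individual. Until $\delta'n$ individuals have been reached, a contact with type $j$ finds a new individual with probability at least $1-\delta'n/n_j$. For large $C$ and small $\delta'$, the exploration thus dominates a fixed supercritical irreducible branching process, and it reaches $\delta'n$ individuals with probability bounded away from $0$. By \eqref{eq:final} with $\delta'$ in place of $\delta$, the same holds for every $\delta<\sum_ip_iz_i$. The theorem now follows from \eqref{eq:final}.\qed

\subsection{Proof of Theorem~\ref{thm:column}}

\subsubsection{The inequalities are necessary}

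Let $(x,y)$ be the curve of a timing or of a schedule. In both cases $y_e\le b_ex_i$ and $y_{E_j}=\ell(x_j)$. So $x\le\Phi(x)$ at every moment, and $x\le g(x_j)$ by Lemma~\ref{lem:g}. Hence
\begin{equation}\label{eq:ybound}
y_A\le\min\{\ell(x_j),h_A(x_j)\}\qquad(A\subseteq E_j).
\end{equation}
The final value of $y_A$ is $h_A(z_j)$, so integration by parts gives
\begin{equation}\label{eq:parts}
\int(1-x_j)\,dy_A=(1-z_j)h_A(z_j)+\int y_A\,dx_j .
\end{equation}
By \eqref{eq:f2} this is at most $z_jf_j(A)$, with equality if \eqref{eq:ybound} is always an equality.

For a timing and $\emptyset\ne A\subsetneq E_j$, \eqref{eq:strict} shows that \eqref{eq:ybound} is strict on a half-line $(-\infty,t_0]$. This half-line has $dx_j$-measure $x_j(t_0)>0$. Thus $\rho_A(F)<f_j(A)$.

\subsubsection{The inequalities are sufficient}

For each $u$, the map $A\mapsto\min\{\ell(u),h_A(u)\}$ is a concave function of a non-negative additive set function, so it is submodular. By \eqref{eq:f2}, $f_j$ is submodular. Also $f_j(\emptyset)=0$ and $f_j(E_j)=1$. For an ordering $\pi$ of $E_j$, let $\pi(e)$ be the set of routes that precede $e$. By the theorem of Edmonds \cite{E} on submodular functions, the polytope
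\[
\mathcal P=\{r\in\R^{E_j}:r_{E_j}=1,\ r_A\le f_j(A)\text{ for all }A\subseteq E_j\}
\]
is the convex hull of the vectors $r^\pi$ given by $r_e^\pi=f_j(\pi(e)\cup\{e\})-f_j(\pi(e))$.

We first realise every point of $\mathcal P$ by a schedule. For $e\in E_j$ and $0<u\le z_j$ put
\[
q_e^\pi(u)=\min\Big\{1,\ \Big(1-\frac{h_{\pi(e)}(u)}{\ell(u)}\Big)^{+}\frac{\ell(u)}{h_e(u)}\Big\},
\]
so that
\begin{equation}\label{eq:greedy}
q_e^\pi h_e=\min\{\ell,h_{\pi(e)\cup\{e\}}\}-\min\{\ell,h_{\pi(e)}\}.
\end{equation}
Each $h_A(u)/u$ is non-increasing by concavity, while $\ell(u)/u$ is increasing. So $h_A/\ell$ is non-increasing, and therefore $q_e^\pi$ is non-decreasing. It is continuous, extends continuously to $u=0$, and equals $1$ at $z_j$ because $h_{E_j}(z_j)=\ell(z_j)$.

For a probability vector $\lambda$ on the orderings put $q^\lambda=\sum_\pi\lambda_\pi q^\pi$. Summing \eqref{eq:greedy} over $e$, and using $h_{E_j}\ge\ell$ on $[0,z_j]$, we get
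\begin{equation}\label{eq:balance}
\sum_{e\in E_j}q_e^\lambda(u)h_e(u)=\ell(u).
\end{equation}
Define a schedule $\theta^\lambda$ in three stages of equal length.
\begin{itemize}
\item[1)] Raise $\theta_e$ linearly from $0$ to $1$ for $e\notin E_j$.
\item[2)] Raise $\theta_e$ linearly from $0$ to $q_e^\lambda(0)$ for $e\in E_j$.
\item[3)] Let $\theta_e=q_e^\lambda(u)$ for $e\in E_j$, while $u$ runs linearly from $0$ to $z_j$.
\end{itemize}
This schedule depends affinely on $\lambda$. In stage 3, for $u>0$, equations \eqref{eq:g} and \eqref{eq:balance} say that $g(u)$ is a fixed point of $\Phi_\theta$. It is positive, so it is the largest one by Lemma~\ref{lem:fix}(a). Thus $x_j=u$ and $y_e=q_e^\lambda(u)h_e(u)$ in stage 3. By monotonicity, $x_j$ and $y_{E_j}$ vanish in stages 1 and 2. From \eqref{eq:greedy} and \eqref{eq:f2} we conclude that
\[
\rho_e^*(\theta^\lambda)=\sum_\pi\lambda_\pi r_e^\pi\qquad(e\in E_j).
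\]

Now let $r^0$ satisfy \eqref{eq:poly}, and work in the hyperplane $r_{E_j}=1$. The inequalities are strict, so $\mathcal P$ contains a simplex which contains a closed ball $\mathcal B$ of some radius $\varepsilon>0$ around $r^0$. Choose a vector $\lambda$ representing each vertex of the simplex, and interpolate affinely. This gives a continuous family of schedules, indexed by $r\in\mathcal B$, for which $\rho^*$ equals $r$ on $E_j$. Lemma~\ref{lem:real} gives timings $F^r$ such that $\psi(r)=(\rho_e(F^r))_{e\in E_j}$ is continuous and $|\psi(r)-r|\le\varepsilon$. The map $r\mapsto r^0+r-\psi(r)$ sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $r$, and then $\psi(r)=r^0$.

Finally, the set \eqref{eq:poly} is convex, and it is non-empty because timings exist. So its closure is $\mathcal P$. An ordering that puts $A$ first has $r_A^\pi=f_j(A)$, and one that puts $A$ last has $r^\pi_A=1-f_j(E_j\setminus A)$. This gives the stated range of $\rho_A$.\qed

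\subsection{Proof of Theorem~\ref{thm:two}}

\subsubsection{The inequalities are necessary}

The first four inequalities come from Theorem~\ref{thm:column}. For the fifth, let $(x,y)$ be the curve of a timing and put $\hat x_i=\max\{x_i,c_i\}$. In \eqref{eq:parts}, use $y_{21}\le\ell(x_1)$ while $x_1\le c_1$, and $y_{21}\le b_{21}\hat x_2$ afterwards. Both bounds are strict for sufficiently negative $t$, by \eqref{eq:strict}. Hence
\[
\frac{z_1\rho_{21}}{b_{21}}<(1-z_1)z_2+\frac{H(c_1)}{b_{21}}+\int\hat x_2\,d\hat x_1 .
\]
Since $\ell(c_1)=b_{21}c_2$, we have $H(c_1)/b_{21}=c_1/b_{21}-(1-c_1)c_2$. Add the same inequality with the types exchanged. The two integrals sum to $z_1z_2-c_1c_2$, and so the right-hand sides sum to $\gamma$.

\subsubsection{The inequalities are sufficient}

Say that a schedule opens $e$ \emph{before} $e'$ if $\theta_e(s)=1$ whenever $\theta_{e'}(s)>0$. Let $\{i,j\}=\{1,2\}$. We need three cases of equality.
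\begin{itemize}
\item[(i)] If $jj$ is opened before $ij$, then $\rho^*_{jj}=\rho_{jj}^+$. Indeed, $y_{jj}=\ell(x_j)$ while $\theta_{ij}=0$, and $y_{jj}=h_{jj}(x_j)$ afterwards. So \eqref{eq:ybound} is always an equality for $A=\{jj\}$.
\item[(ii)] If the other three routes are opened before $jj$, then $\rho_{ij}^*=\rho_{ij}^+$. Indeed, $y_{ij}=\ell(x_j)$ while $\theta_{jj}=0$. Afterwards the other routes are fully open, so $x\le g(x_j)$ implies that $g(x_j)$ is a subsolution for $\theta(s)$. Hence $x=g(x_j)$ and $y_{ij}=h_{ij}(x_j)$.
\item[(iii)] If both $12$ and $21$ are opened before both $11$ and $22$, then $z_1\rho^*_{21}/b_{21}+z_2\rho^*_{12}/b_{12}=\gamma$. Indeed, while $\theta_{11}=\theta_{22}=0$ the curve moves from $0$ to $c$ with $y_{ij}=\ell(x_j)$, which contributes $c_1/b_{21}+c_2/b_{12}$. Afterwards $y_{ij}=b_{ij}x_i$, which contributes
\[
\int(1-x_1)\,dx_2+\int(1-x_2)\,dx_1=(1-c_1)(1-c_2)-(1-z_1)(1-z_2).
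\]
\end{itemize}

Divide $[0,1]$ into four equal slots. Let $[k,m]$ denote the schedule that opens $11$ in slot $k$, $22$ in slot $m$, and both $12$ and $21$ in slot $2$, each linearly. The five line segments below form a loop of schedules. By (i)--(iii), the point $(r_1,r_2)=(\rho^*_{21},\rho^*_{12})$ turns one inequality of \eqref{eq:pent} into an equality along the whole of each segment.
\[
\begin{array}{c|c|c}
\text{segment}&\text{equality}&\text{outward normal}\\\hline
{[1,1]}\text{ to }[4,1]&r_2=1-\rho_{22}^+&(0,-1)\\
{[4,1]}\text{ to }[4,3]&r_1=\rho_{21}^+&(1,0)\\
{[4,3]}\text{ to }[3,4]&z_1r_1/b_{21}+z_2r_2/b_{12}=\gamma&(z_1/b_{21},\,z_2/b_{12})\\
{[3,4]}\text{ to }[1,4]&r_2=\rho_{12}^+&(0,1)\\
{[1,4]}\text{ to }[1,1]&r_1=1-\rho_{11}^+&(-1,0)
\end{array}
\]

Let $r^0$ satisfy \eqref{eq:pent}, and let $\Theta$ be the convex hull of the five schedules. Apply Lemma~\ref{lem:real} and put $\psi(\theta)=(\rho_{21}(F^\theta),\rho_{12}(F^\theta))-r^0$. If $\varepsilon$ is small enough, then along each segment $\psi$ has a positive inner product with the normal in the table. The normals turn once around the origin, in steps of angle less than $\pi$. A continuous argument of $\psi$ along the loop therefore stays within $\pi/2$ of the successive arguments of the normals, and $\psi$ has winding number $1$. The loop is contractible in $\Theta$, so $\psi$ has a zero in $\Theta$. The corresponding timing attains $r^0$.\qed

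\subsection{Proof of Proposition~\ref{prop:three}}

Take $p_i=1/3$, routes $i\to i$ with $b_{ii}=2$, and routes $i\to i+1$ (modulo $3$) with $b_{i,i+1}=\varepsilon$. All three final sizes equal one number $z_\varepsilon$. As $\varepsilon\to0$ it tends to the positive root $\zeta$ of $\ell(u)=2u$.

Given a timing, let $T_1,T_2,T_3$ be independent, with distribution functions $x_i/z_\varepsilon$. By \eqref{eq:parts} and $0\le y_{i,i+1}\le\varepsilon x_i$,
\[
1-z_\varepsilon\le\rho_{i,i+1}/\varepsilon\le1-z_\varepsilon+z_\varepsilon\,\PP(T_i<T_{i+1}).
\]
Trybu\l a \cite{T} proved that three independent random variables always satisfy $\min_i\PP(T_i<T_{i+1})\le\phi:=(\sqrt5-1)/2$. So on the closure of the range of $\rho$,
\begin{equation}\label{eq:dice}
1-z_\varepsilon\le\min_i\rho_{i,i+1}/\varepsilon\le1-z_\varepsilon+\phi z_\varepsilon .
\end{equation}

Now open the routes one at a time, in the order $11,12,22,23,33,31$. While $12$ opens we have $x_1=\zeta$, and $x_2$ rises from $0$ to $1-\ee^{-\varepsilon\zeta}$ through this route alone. While $23$ opens we have $x_2\ge\zeta$, and the same reasoning applies to $x_3$. Thus $\rho^*_{12}/\varepsilon$ and $\rho^*_{23}/\varepsilon$ are at least $1-o(1)$. By Lemma~\ref{lem:real}, the vector $\rho^*$ and its two cyclic shifts lie in the closure of the range. In their average, each $\rho_{i,i+1}/\varepsilon$ is at least
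\[
\tfrac13(1+1+1-\zeta)-o(1)=1-\zeta+\tfrac23\zeta-o(1).
\]
Since $2/3>\phi$, the average violates \eqref{eq:dice} for small $\varepsilon$.\qed

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:column} describes everything that the type frequencies and mean contact numbers imply about the infectors of one type. Each bound is computed from final size equations and one integral. For two types, the closed polygon of Theorem~\ref{thm:two} contains the point given by the schedule $[1,4]$, at which $\rho_{11}$ and $\rho_{12}$ are both maximal. The share of all infections that is caused by type $1$ therefore has supremum
\[
\frac{p_1z_1\rho_{11}^++p_2z_2\rho_{12}^+}{p_1z_1+p_2z_2}.
\]

Two questions remain. First, we have not determined the joint range of all columns for $K\ge3$. The proof of Proposition~\ref{prop:three} links this problem to non-transitive comparisons of independent random variables. Second, our timings near the boundary spread contacts over widely separated time scales. If the generation time distributions are restricted, for example by requiring presymptomatic contacts to precede symptomatic ones, the bounds remain valid but need not be sharp. Formula \eqref{eq:rho} turns the search for sharp bounds in such a class into a deterministic problem.

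\end{document}
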